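\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{assumption}[definition]{Assumption}
\newtheorem{example}[definition]{Example}
\newtheorem{problem}[definition]{Problem}
\newenvironment{proof}[1][Proof]{\noindent{\it #1:} }{\hfill$\Box$\medskip}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\Uq{U_q(\widehat{\mathfrak{sl}}_2)}

\begin{document}

\title{\bf The $q$-tetrahedron algebra and\\ $Q$-polynomial distance-regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Gamma$ be a $Q$-polynomial distance-regular graph with diameter $D\geq3$ and base $b=q^2\neq\pm1$. We look for an action of the $q$-tetrahedron algebra $\boxtimes_q$ on the standard module in which the adjacency matrix is a combination of $1,x_{01},x_{12}$ and the dual adjacency matrix is a combination of $1,x_{23},x_{30}$, with coefficients in the center of the subconstituent algebra. We show that the action exists whenever $\Gamma$ has $q$-Racah type, with no thinness assumption and even if $q$ is a root of unity. If $\Gamma$ has classical parameters $(D,b,\alpha,\beta)$, we construct the action for all $\alpha\neq0$, and we show that it does not exist in the conjectured form for $\alpha=0$. This settles two conjectures of Ito and Terwilliger. In the one remaining case we give a necessary and sufficient condition.
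\end{abstract}

\section{Introduction}

In \cite{HT} Hartwig and Terwilliger introduced the tetrahedron algebra. Its quantum analog $\boxtimes_q$ is due to Ito and Terwilliger \cite{qtet}. In \cite[Theorem 11.1]{IT} Ito and Terwilliger obtained a $\boxtimes_q$-action on the standard module of a distance-regular graph with classical parameters $(D,b,\alpha,\beta)$, where $b=q^2\neq1$ and $\alpha=b-1$. They also made two conjectures, in which $A$ is the adjacency matrix, $A^*$ is the dual adjacency matrix, and $Z(T)$ is the center of the subconstituent algebra $T$. Their Conjecture 13.9 concerns the graphs with classical parameters and $b\neq1$, other than the dual polar graphs. It predicts an action in which $A$ is a $Z(T)$-linear combination of $1,x_{01},x_{12}$ and $A^*$ is a $Z(T)$-linear combination of $1,x_{23}$. Their Conjecture 13.10 makes the same prediction, with $x_{30}$ allowed in $A^*$, for the graphs of $q$-Racah type with $q$ not a root of unity.

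\medskip\noindent
In \cite{ITrac} they obtained the action for graphs of $q$-Racah type all of whose irreducible $T$-modules are thin; see also \cite{IRT}. In \cite{aug} they classified the tridiagonal pairs of $q$-Racah type, for $q$ not a root of unity, by means of $\Uq$. In \cite{T20} Terwilliger attached to such a pair two $\boxtimes_q$-module structures of a different kind. In \cite{FN} Funk-Neubauer studied the tridiagonal pairs that arise from classical parameters. He showed that the required $\boxtimes_q$-module structure exists if and only if a certain polynomial is nonzero at a certain point. His theorem does not say which graphs meet this condition. Quantum group actions for the dual polar graphs and the Grassmann graphs appear in \cite{Wor} and \cite{LIW}.

\medskip\noindent
In the present paper we consider every $Q$-polynomial distance-regular graph with $D\geq3$ and $b\neq\pm1$. Our results are as follows.
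\begin{itemize}
\item The action exists for every graph of $q$-Racah type. This proves Conjecture 13.10, removes its restriction on $q$, and removes the thinness assumption from \cite{ITrac}.
\item For classical parameters with $b\neq1$, the conjectured action exists if and only if $\alpha\neq0$. So Conjecture 13.9 is false as stated, the Hemmeter graphs being counterexamples. It becomes true when ``not a dual polar graph'' is replaced by ``$\alpha\neq0$''.
\item For the remaining graphs, the action exists if and only if certain explicit maps are invertible. We prove invertibility under a sign condition, but we do not decide it in general. We know of no graph in this case.
\item For every graph considered, all the generators of $\boxtimes_q$ except at most one can be realized in $T$.
\end{itemize}

\noindent
The main step for classical parameters is to show that a certain matrix $\Omega$ in the Bose-Mesner algebra has no vanishing principal minor. For $\alpha/(b-1)>1$ this matrix is positive definite. For $0<\alpha/(b-1)<1$ a scalar multiple of it is congruent to the identity modulo a prime. The matrix $\Omega$ is not new: it implements the Lusztig automorphism of Baseilhac and Kolb \cite{BK}, and Lemmas \ref{lem:twist}, \ref{lem:lus} are close to results of Terwilliger \cite{TLus,Ttw}. Our use of flags follows \cite{qtet}, and Lemma \ref{lem:mixed} is a version of Funk-Neubauer's criterion. The $q$-Racah case depends on \cite{aug,ITrac}.

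\medskip\noindent
Sections 2, 3 concern $\boxtimes_q$ and its modules. In Sections 4, 5 we turn to graphs and describe our three cases. In Section 6 we study $\Omega$. Section 7 contains the main result, Theorem \ref{thm:main}. In Section 8 we treat $\alpha=0$. Section 9 gives some consequences and Section 10 some open problems. All vector spaces and algebras are over $\C$.

\section{The $q$-tetrahedron algebra $\boxtimes_q$}

Fix a nonzero $q\in\C$ with $q^2\neq1$, and put $\kappa=q-q^{-1}$. We call an ordered pair $(Y,Y')$ of elements of an algebra {\it $q$-Weyl} whenever $qYY'-q^{-1}Y'Y=\kappa1$.

\begin{definition}\label{def:qtet}\rm \cite{qtet}
The algebra $\boxtimes_q$ has generators $x_{ij}$, where $i,j\in\Z_4$ and $j-i\in\{1,2\}$, and the following relations.
\begin{enumerate}
\item $x_{ij}x_{ji}=1$ if $j-i=2$.
\item $(x_{hi},x_{ij})$ is $q$-Weyl if $(i-h,j-i)\in\{(1,1),(1,2),(2,1)\}$.
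\item If $i-h=j-i=k-j=1$ then
\[
x_{hi}^3x_{jk}-(q^2+1+q^{-2})\bigl(x_{hi}^2x_{jk}x_{hi}-x_{hi}x_{jk}x_{hi}^2\bigr)-x_{jk}x_{hi}^3=0.
\]
\end{enumerate}
\end{definition}

\noindent
The maps $x_{ij}\mapsto x_{i+1,j+1}$ and $x_{ij}\mapsto-x_{ij}$ extend to automorphisms of $\boxtimes_q$.

\begin{lemma}\label{lem:type}{\rm\cite[Theorem 12.3]{qtet}}
Assume $q$ is not a root of unity, and let $N$ be a finite-dimensional irreducible $\boxtimes_q$-module. Then there exist $n\geq0$ and $\varepsilon=\pm1$ such that every generator is diagonalizable on $N$ with eigenvalues $\varepsilon q^{n-2i}$ $(0\leq i\leq n)$.
\end{lemma}

\section{Flags and $\boxtimes_q$-modules}

In this section $W$ is a nonzero finite-dimensional vector space, $d\geq0$ is an integer, and $q^{2i}\neq1$ for $1\leq i\leq d+1$.

\begin{definition}\rm
A {\it flag} $F$ is a chain of subspaces $0\subsetneq F_0\subsetneq\cdots\subsetneq F_d=W$. We put $F_i=0$ for $i<0$ and $F_i=W$ for $i>d$. A linear map $Y$ is {\it near} $F$ whenever $YF_i\subseteq F_{i+1}$ for all $i$. Flags $F,G$ are {\it opposite} whenever $W=F_i\oplus G_{d-1-i}$ for all $i$. In this case $W$ is the direct sum of the spaces $F_i\cap G_{d-i}$, and we let $Y(F,G)$ act on $F_i\cap G_{d-i}$ as $q^{d-2i}$. For flags $F^i$ $(i\in\Z_4)$ we write $Y_{ij}=Y(F^i,F^j)$ whenever this is defined.
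\end{definition}

\noindent
The map $Y(F,G)$ determines $F$ and $G$, and its inverse is $Y(G,F)$. Moreover
\begin{equation}\label{eq:tri}
(Y(F,G)-q^{d-2i})F_i\subseteq F_{i-1},\qquad (Y(F,G)-q^{2i-d})G_i\subseteq G_{i-1}.
\end{equation}

\begin{lemma}\label{lem:near}
Let the flag $G$ be opposite each of $F,H$. Put $Y=Y(F,G)$ and $Y'=Y(G,H)$. The following are equivalent: {\rm(i)} $(Y,Y')$ is $q$-Weyl; {\rm(ii)} $Y$ is near $H$; {\rm(iii)} $Y'$ is near $F$.
\end{lemma}
\begin{proof}
Put $U_i=G_i\cap H_{d-i}$ and $R=Y-Y'^{-1}$. By (\ref{eq:tri}) we have $RU_i\subseteq U_0+\cdots+U_{i-1}$. So (ii) holds if and only if $RU_i\subseteq U_{i-1}$ for all $i$. This is equivalent to $Y'R=q^2RY'$, which is (i). For (iii), argue in the same way with the spaces $G_i\cap F_{d-i}$ and the map $Y'-Y^{-1}$.
\end{proof}

\begin{proposition}\label{prop:flags}
Let $F^i$ $(i\in\Z_4)$ be flags such that $F^1,F^2,F^3$ are mutually opposite and $F^0$ is opposite $F^1$. Assume that $Y_{01}$ is near $F^2,F^3$ and that $Y_{23}$ is near $F^0,F^1$. Assume that $W$ is irreducible under those of $Y_{01},Y_{12},Y_{23},Y_{30}$ that are defined. Then $F^0$ is opposite $F^2$, and the $Y_{ij}$ satisfy every relation of Definition \ref{def:qtet} in which all terms are defined. In particular, if $F^0$ is opposite $F^3$ then $W$ is a $\boxtimes_q$-module on which $x_{ij}$ acts as $Y_{ij}$.
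\end{proposition}
\begin{proof}
By Lemma \ref{lem:near}, $Y_{12}$ is near $F^0$, and $Y_{30}$ is near $F^2$ if it is defined. Put $Z_i=F^0_i\cap F^2_{d-1-i}$. By (\ref{eq:tri}) the maps $Y_{01},Y_{30}$ send $Z_i$ into $Z_i+Z_{i-1}$, and $Y_{12},Y_{23}$ send $Z_i$ into $Z_i+Z_{i+1}$. So $\sum_iZ_i$ is invariant. It lies in $F^0_{d-1}$, so it is zero. Also $\dim F^2_i=\dim F^1_i$, since $F^1,F^2$ are both opposite $F^3$. Therefore $F^0$ is opposite $F^2$.

The relations (i) are clear. By Lemma \ref{lem:near} the relation (ii) holds for $(h,i,j)=(0,1,2)$, $(0,1,3)$, $(0,2,3)$, $(1,2,3)$. The other relations (ii) correspond to the cyclic shifts of these triples. The relation for $(h,i,j)$ says that $Y_{ij}$ is near $F^h$. Provided $Y_{jh}$ is defined, this is also what the relation for $(i,j,h)$ says. So the relations (ii) hold.

In (iii), the map $Y_{jk}$ is near $F^h$ and $F^i$, by hypothesis or by (ii). So it sends the $\lambda$-eigenspace of $Y_{hi}$ into the sum of the eigenspaces for $q^{-2}\lambda,\lambda,q^2\lambda$. On the $\lambda$-eigenspace the left side of (iii) equals $(Y_{hi}-q^{-2}\lambda)(Y_{hi}-\lambda)(Y_{hi}-q^2\lambda)Y_{jk}$, which is zero there.
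\end{proof}

\begin{lemma}\label{lem:cyc}
Let $Y_i$ $(i\in\Z_4)$ be diagonalizable on $W$ with eigenvalues $q^{d-2j}$ $(0\leq j\leq d)$, and assume each pair $(Y_{i-1},Y_i)$ is $q$-Weyl. Let $F^i_j$ be the sum of the eigenspaces of $Y_i$ for $q^d,q^{d-2},\ldots,q^{d-2j}$. Then $F^i$ is opposite $F^{i+1}$, we have $Y_i=Y_{i,i+1}$, and $Y_i$ is near all four flags.
\end{lemma}
\begin{proof}
If $Y_iw=\lambda w$ then the $q$-Weyl relation gives $(Y_i-q^2\lambda)(Y_{i-1}-\lambda^{-1})w=0$. So $(Y_{i-1}-q^{2j-d})F^i_j\subseteq F^i_{j-1}$. Hence $F^i_j$ is the sum of the eigenspaces of $Y_{i-1}$ for $q^{-d},q^{2-d},\ldots,q^{2j-d}$. This gives the first two assertions, and the third follows from Lemma \ref{lem:near}.
\end{proof}

\begin{corollary}\label{cor:loop}
Let $W=U_0\oplus\cdots\oplus U_d$ with each $U_i\neq0$, and let $K$ act on $U_i$ as $q^{2i-d}$. Let $r_0,r_1$ send each $U_i$ into $U_{i+1}$, and let $l_0,l_1$ send each $U_i$ into $U_{i-1}$, where $U_{-1}=U_{d+1}=0$. Assume
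\begin{equation}\label{eq:rl}
\begin{aligned}
qr_0r_1&=q^{-1}r_1r_0,&\quad qr_1l_0-q^{-1}l_0r_1&=\kappa(1-K^2),\\
ql_0l_1&=q^{-1}l_1l_0,& ql_1r_0-q^{-1}r_0l_1&=\kappa(1-K^{-2}).
\end{aligned}
\end{equation}
Put $Y_0=K^{-1}+r_0$, $Y_1=K+r_1$, $Y_2=K+l_0$, $Y_3=K^{-1}+l_1$. If $W$ is irreducible under these four maps, then $W$ is a $\boxtimes_q$-module on which $x_{i,i+1}$ acts as $Y_i$.
\end{corollary}
\begin{proof}
The equations (\ref{eq:rl}) say that each pair $(Y_{i-1},Y_i)$ is $q$-Weyl. Each $Y_i$ is block triangular with distinct scalar diagonal blocks, so Lemma \ref{lem:cyc} applies. We have $F^1_j=U_{d-j}+\cdots+U_d$ and $F^3_j=U_0+\cdots+U_j$, so $F^1$ is opposite $F^3$. Now use Proposition \ref{prop:flags}.
\end{proof}

\noindent
The next lemma will supply the flag $F^0$.

\begin{lemma}\label{lem:twist}
Let $u,v$ be nonzero scalars such that $\Theta_i=uq^{d-2i}+vq^{2i-d}$ $(0\leq i\leq d)$ are distinct. Let $F^1,F^2$ be opposite flags. Let $B$ be near $F^2$ and satisfy $(B-\Theta_{d-i})F^1_i\subseteq F^1_{i-1}$ for $0\leq i\leq d$. Let $\Omega$ act on the $\Theta_i$-eigenspace of $B$ as $\omega_i$, where
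\begin{equation}\label{eq:ratio}
\omega_0\neq0,\qquad \omega_{i+1}=vu^{-1}q^{4i+2-2d}\,\omega_i.
\end{equation}
Then the flag $F^0=\Omega F^2$ is opposite $F^1$, and $B=uY_{01}+vY_{12}$.
\end{lemma}
\begin{proof}
The first assertion holds since $\Omega F^1=F^1$. The map $Y_{12}$ acts on $U_i=F^2_i\cap F^1_{d-i}$ as $q^{2i-d}$, and $R=B-uY_{12}^{-1}-vY_{12}$ sends $U_i$ into $U_{i+1}$. Define $\Omega'$ by
\[
\Omega'w=\omega_i\sum_{n\geq0}\gamma_{i,n}R^nw\quad(w\in U_i),\qquad
\gamma_{i,n}=\prod_{j=1}^n\frac{1}{uq^{d-2i}(1-q^{-2j})}.
\]
For $n\geq1$ we have $\gamma_{i+1,n-1}=q^{2n-2}\gamma_{i,n-1}$ and
\[
\Theta_{i+n}-\Theta_i=uq^{d-2i}(1-q^{-2n})(vu^{-1}q^{4i+2n-2d}-1).
\]
Hence $(\Theta_{i+n}-\Theta_i)\omega_i\gamma_{i,n}=\omega_{i+1}\gamma_{i+1,n-1}-\omega_i\gamma_{i,n-1}$, which says that $\Omega'$ commutes with $B$. Also $(\Omega'-\omega_i)F^1_{d-i}\subseteq F^1_{d-i-1}$, so $\Omega'=\Omega$. Next,
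\[
q^{d-2i-2n}\gamma_{i,n}+u^{-1}\gamma_{i,n-1}=q^{d-2i}\gamma_{i,n}.
\]
So $Y_{12}^{-1}+u^{-1}R$ acts as $q^{d-2i}$ on $\Omega U_i=F^0_i\cap F^1_{d-i}$. Therefore $Y_{12}^{-1}+u^{-1}R=Y_{01}$, and the result follows.
\end{proof}

\section{Distance-regular graphs; preliminaries}

For the facts in this section see \cite{BI,BCN,Tsub}. Let $\Gamma$ be a distance-regular graph with vertex set $X$, diameter $D\geq3$, valency $k$, and intersection numbers $c_i,a_i,b_i$. Let $A_0,\ldots,A_D$ be the distance matrices and put $A=A_1$. The {\it standard module} is $V=\C^X$.

We assume that $\Gamma$ is $Q$-polynomial with respect to the ordering $E_0,\ldots,E_D$ of its primitive idempotents. Write $A=\sum_i\theta_iE_i$ and $E_1=|X|^{-1}\sum_i\theta^*_iA_i$. The $\theta_i$ are real and distinct, and $\theta_0=k$ is the largest. The $\theta^*_i$ are real and distinct, $\theta^*_0$ is the largest, and
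\begin{equation}\label{eq:rec}
c_i\theta^*_{i-1}+a_i\theta^*_i+b_i\theta^*_{i+1}=\theta_1\theta^*_i\qquad(0\leq i\leq D).
\end{equation}

Fix $x\in X$, with characteristic vector $\hat x$. Let $E^*_i$ be the diagonal projection onto the vertices at distance $i$ from $x$, and put $A^*=\sum_i\theta^*_iE^*_i$. Then
\[
E^*_iAE^*_j=0,\qquad E_iA^*E_j=0\qquad\mbox{if }|i-j|>1.
\]
The {\it subconstituent algebra} $T$ is generated by $A,A^*$. It is semisimple, and $V$ is a direct sum of irreducible $T$-modules. So $T$ is the product of the algebras ${\rm End}(W)$, taken over one irreducible $T$-module $W$ from each isomorphism class.

Let $W$ be an irreducible $T$-module. There are integers $\rho,\tau,d$, called the {\it endpoint}, {\it dual endpoint} and {\it diameter} of $W$, such that $E^*_iW\neq0$ exactly for $\rho\leq i\leq\rho+d$, and $E_iW\neq0$ exactly for $\tau\leq i\leq\tau+d$. We call $W$ {\it thin} whenever $\dim W=d+1$. The matrices $A,A^*$ act on $W$ as a tridiagonal pair \cite[Example 1.4]{ITT}. By \cite[Theorem 1.3]{NT} the spaces $E^*_\rho W$ and $E^*_{\rho+d}W$ have dimension one. By \cite[Theorem 4.6]{ITT} the flags
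\begin{align*}
G_i&=E_\tau W+\cdots+E_{\tau+i}W,& H_i&=E_{\tau+d}W+\cdots+E_{\tau+d-i}W,\\
G^*_i&=E^*_\rho W+\cdots+E^*_{\rho+i}W,& H^*_i&=E^*_{\rho+d}W+\cdots+E^*_{\rho+d-i}W
\end{align*}
are mutually opposite. Each of $A,A^*$ is near each of them.

The {\it primary} $T$-module has basis $A_i\hat x$ $(0\leq i\leq D)$. It is thin, and it is the only irreducible $T$-module with diameter $D$. For $|i-j|=1$ the matrices $E^*_iAE^*_j$ and $E_iA^*E_j$ are nonzero on it.

\section{A restriction on the eigenvalues}

By \cite[p.~263]{BI} the ratios $(\theta_{i-2}-\theta_{i+1})/(\theta_{i-1}-\theta_i)$ and $(\theta^*_{i-2}-\theta^*_{i+1})/(\theta^*_{i-1}-\theta^*_i)$ have a common value for $2\leq i\leq D-1$. Write it as $b+b^{-1}+1$. The following assumption is in force for the rest of the paper.

\begin{assumption}\label{ass}\rm
We assume $b\neq\pm1$ and we take $q^2=b$. Thus for $0\leq i\leq D$,
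\[
\theta_i=\eta+uq^{D-2i}+vq^{2i-D},\qquad\theta^*_i=\eta^*+u^*q^{D-2i}+v^*q^{2i-D}
\]
for suitable scalars, and $b^i\neq1$ for $1\leq i\leq D$. Replacing $q$ by $q^{-1}$ interchanges $u,v$ and interchanges $u^*,v^*$. We choose $q$ so that one of the following holds.
\begin{center}
\begin{tabular}{c|l}
Case R & $uvu^*v^*\neq0$\\
Case C & $v^*=0$, \ $u^*\neq0$\\
Case H & $v=0$, \ $uu^*v^*\neq0$
\end{tabular}
\end{center}
\end{assumption}

\noindent
In Case R the graph is said to have {\it $q$-Racah type}. In Cases C and H the scalar $b$ is real, so $q$ is not a root of unity.

Put $[i]=(b^i-1)/(b-1)$. By \cite[Theorem 8.4.1, Corollary 8.4.2]{BCN}, Case C occurs exactly when $\Gamma$ has classical parameters $(D,b,\alpha,\beta)$ with the associated $Q$-polynomial ordering. This means that
\[
c_i=[i](1+\alpha[i-1]),\qquad b_i=([D]-[i])(\beta-\alpha[i]),
\]
and $\theta_i=[D-i](\beta-\alpha[i])-[i]$. Here $b$ is an integer with $|b|\geq2$ \cite[Proposition 6.2.1]{BCN}. In Case C we put $m=\alpha/(b-1)$. Expanding $\theta_i$ gives
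\begin{equation}\label{eq:uv}
uq^D=\frac{b^D(\beta+m)}{b-1},\qquad vq^{-D}=\frac{m-1}{b-1},\qquad\eta=\frac{1-\beta-m-mb^D}{b-1}.
\end{equation}

\begin{lemma}\label{lem:m}
In Case C, $m(b^2-1)$ is a nonnegative integer and $uq^D>0$.
\end{lemma}
\begin{proof}
We have $m(b^2-1)=c_2-b-1$ and $0<c_3=(b^2+b+1)(c_2-b)$. This gives the first assertion. If $b>1$ then $\beta=k/[D]>0$, so $uq^D>0$ by (\ref{eq:uv}). If $b<-1$ then use
\[
0<\theta_0-\theta_i=(1-b^{-i})(uq^D-vq^{-D}b^i)\qquad(i=1,2),
\]
and note that $vq^{-D}b^i\geq0$ for one of these values of $i$.
\end{proof}

\noindent
The next result will let us deal with roots of unity.

\begin{proposition}\label{prop:root}
If $b$ is a root of unity, then $k=2$ or $D=3$.
\end{proposition}
\begin{proof}
Suppose $k\geq3$ and $D\geq4$. Assume first that some $\theta_i$ is irrational. A field automorphism that moves it carries our ordering to a second $Q$-polynomial ordering. By the theorem of Dickie and Ma--Koolen \cite{MK}, $\Gamma$ is then a cube, a half cube, a folded cube, a dual polar graph, or a Hadamard graph. The first four have integral eigenvalues. A Hadamard graph is bipartite with $D=4$, so $b$ is real by \cite{Cau}. This contradicts $b\neq\pm1$.

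So the $\theta_i$ are integers and $b+b^{-1}$ is rational. The order of $b$ exceeds $D$, so this order is $6$ and $D\in\{4,5\}$. Up to a positive factor in the second line, and truncated after the term $i=D$,
\begin{align*}
(\theta_i-\eta)_i&=(f,\ g,\ g-f,\ -f,\ -g,\ f-g),& f&>0,\\
(\theta^*_i-\eta^*)_i&=(1,\ \xi,\ \xi-1,\ -1,\ -\xi,\ 1-\xi),& -1&<\xi<1.
\end{align*}
From (\ref{eq:rec}) for $i=0,1,2$ we get
\begin{equation}\label{eq:b1}
b_1=(1-\xi)(\theta_1+1),\qquad c_2=k+\xi b_2-(2-\xi)\theta_1.
\end{equation}
Put $n=\theta_D$ and $\sigma_i=\sum_{h<i}(\theta_h-\theta_{D-h})/(\theta_0-\theta_D)$. The theory of Leonard systems, applied to the primary module, gives
\[
b_{i-1}=\bigl(n\sigma_i(\theta^*_1-\theta^*_0)+(\theta^*_i-\theta^*_0)(\theta_{i-1}-n)\bigr)
\frac{\prod_{j<i-1}(\theta^*_{i-1}-\theta^*_j)}{\prod_{j<i}(\theta^*_i-\theta^*_j)}
\]
for $1\leq i\leq D$; see \cite{TLeon} or \cite[Section 3.2]{LPS}. Taking $i=2,3$ and using (\ref{eq:b1}),
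\begin{equation}\label{eq:b2}
(n+1)(2-\xi)=\sigma_2n(1-\xi),\qquad
b_2=\frac{(2-\xi)\bigl(\sigma_3n(1-\xi)-2(n-\theta_2)\bigr)}{2\xi(1+\xi)}.
\end{equation}
Since $\theta^*_3<\theta^*_4$, the eigenvalue $\theta_1$ is not the second largest one \cite[Lemma 13.2.1]{God}. Since $\theta_0$ is the largest, the form of the $\theta_i$ shows that $\theta_1>\theta_i$ for $2\leq i\leq D-1$. Hence $n>\theta_1$, and $\theta_1\geq0$ by (\ref{eq:b1}).

Suppose $D=4$. Then $\sigma_2=\sigma_3=2$. So $\xi=-2/(n-1)$ and $n>3$. The scalar $e=\theta_3-\theta_2=(n-\theta_1)/2$ is a positive integer, and
\[
b_1=\frac{(n+1)(n+1-2e)}{n-1},\qquad b_2=\frac{n\bigl(-\theta_2(n-1)-2n\bigr)}{n-3}.
\]
Since $b_2>0$ we have $\theta_2\leq-3$. Now $b_2=n$ if $\theta_2=-3$, and $b_2>2n$ otherwise. Also $b_1=n+1$ if $e=1$, and $b_1<n$ otherwise. Since $b_1\geq b_2$ we get $e=1$ and $\theta_2=-3$. Then $k=2n$, and (\ref{eq:b1}) gives $c_2=0$, a contradiction.

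Suppose $D=5$. Then $\sigma_2=3$, $\sigma_3=4$ and $\xi=(n-2)/(2n-1)$. Since $\theta^*_5<\theta^*_0$ we have $\xi>0$, so $n\geq3$. The integers $g=k-n$ and $z=k-\theta_1$ satisfy $z>g\geq1$ and $n-\theta_2=2z$. By (\ref{eq:b2}),
\[
b_2=\frac{2n\bigl(n^2+n-z(2n-1)\bigr)}{(n-1)(n-2)}.
\]
Since $b_2>0$ we have $2(z-2)<n-1$. Since $b_2$ is an integer, $n-1$ divides $2(z-2)$. So $z=2$ and $g=1$. Then $b_2=2n>n+1=k$, a contradiction.
\end{proof}

\section{The matrices $\Phi$, $\Psi$, $\Omega$}

\begin{definition}\rm
Let $\Phi,\Psi$ be the elements of $Z(T)$ that act as $q^{\rho+\tau+d-D}$ and $q^{\rho-\tau}$, respectively, on each irreducible $T$-module with endpoint $\rho$, dual endpoint $\tau$ and diameter $d$. These are the matrices $\Phi,\Psi$ of \cite{IT,ITrac}. If $uv\neq0$ put
\[
\Omega=\sum_{i=0}^D\omega_iE_i,\qquad\omega_i=(v/u)^i\,b^{i(i-D)}.
\]
If $u^*v^*\neq0$, define $\Omega^*=\sum_i\omega^*_iE^*_i$ in the same way from $u^*,v^*$.
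\end{definition}

\noindent
Observe that $\omega_{i+1}/\omega_i=\omega_1b^{2i}$. So if $b$ is real and $\omega_1>0$, then $\Omega$ is positive definite. The same holds for $\Omega^*$. We abbreviate
\[
\bar A=A-\eta I,\qquad\bar A^*=A^*-\eta^*I,\qquad C=b\bar A^*\bar A-\bar A\bar A^*,\qquad C'=b\bar A\bar A^*-\bar A^*\bar A.
\]
If $v^*=0$ then $b(\theta^*_{i+1}-\eta^*)=\theta^*_i-\eta^*$, so
\begin{equation}\label{eq:C}
E^*_{i+1}CE^*_i=0,\qquad E^*_iC'E^*_{i+1}=0\qquad(0\leq i\leq D-1).
\end{equation}

\begin{lemma}\label{lem:lus}
If $uv\neq0$ then
\[
C'\Omega=\Omega C,\qquad\Omega^{-1}\bar A^*\Omega=\bar A^*-\frac{b\,(\bar AC-C\bar A)}{uv(b-1)(b^2-1)}.
\]
\end{lemma}
\begin{proof}
Multiply each equation on the left by $E_i$ and on the right by $E_j$. Each side becomes a scalar multiple of $E_i\bar A^*E_j$, so we may assume $|i-j|\leq1$. For $i=j$ the scalars agree. Suppose $\{i,j\}=\{l,l+1\}$. Put $\bar\theta_l=\theta_l-\eta$, $\lambda=\omega_{l+1}/\omega_l$ and $g=uq^{D-2l-2}$. Then the scalars agree because
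\begin{align*}
b\bar\theta_l-\bar\theta_{l+1}&=(b^2-1)g,& \bar\theta_{l+1}-\bar\theta_l&=(\lambda-1)(b-1)g,\\
b\bar\theta_{l+1}-\bar\theta_l&=\lambda(b^2-1)g,& uv&=\lambda bg^2.
\end{align*}
\end{proof}

\noindent
By (\ref{eq:uv}) and Lemma \ref{lem:m}, in Case C the matrix $\Omega$ is defined exactly when $m\neq1$.

\begin{lemma}\label{lem:coef}
In Case C with $m\neq1$, write $\Omega=\sum_if_iA_i$. Then
\[
mb^{i-1}f_i=\bigl(1+m(b^{i-1}-1)\bigr)f_{i-1}\qquad(1\leq i\leq D).
\]
\end{lemma}
\begin{proof}
Put $h^*=u^*q^D$, so that $\bar A^*=h^*\sum_ib^{-i}E^*_i$. By (\ref{eq:C}) we have $C\hat x=-h^*(b-1)\eta\hat x$. By Lemma \ref{lem:lus}, the vector $\Omega\hat x=\sum_if_iA_i\hat x$ is an eigenvector of $C'$ with the same eigenvalue. Now
\[
C'A_i\hat x=h^*(b-1)b^{-i}(a_i-\eta)A_i\hat x+h^*(b^2-1)b^{-i-1}c_{i+1}A_{i+1}\hat x,
\]
where $A_{D+1}=0$. Comparing coefficients of $A_i\hat x$ gives
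\[
\bigl(a_i+\eta(b^i-1)\bigr)f_i+(b+1)c_if_{i-1}=0.
\]
From $a_i=k-b_i-c_i$ we get $a_i=[i]\bigl(\beta-1+m(b^D-b^i-b^{i-1}+1)\bigr)$. So by (\ref{eq:uv}),
\[
a_i+\eta(b^i-1)=-[i]\,m\,b^{i-1}(b+1).
\]
Since $c_i=[i](1+m(b^{i-1}-1))$, the result follows.
\end{proof}

\begin{theorem}\label{thm:minor}
Assume Case C with $\alpha\neq b-1$. If $\alpha\neq0$ then every principal submatrix of $\Omega$ is nonsingular. If $\alpha=0$ then the diagonal entries of $\Omega$ are zero.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:m} we have $m\geq0$. If $m=0$ then $f_0=0$, by Lemma \ref{lem:coef} with $i=1$. By (\ref{eq:uv}),
\begin{equation}\label{eq:om1}
\omega_1=\frac{b}{b-1}\cdot\frac{m-1}{uq^D}.
\end{equation}
If $m>1$ then $\omega_1>0$ by Lemma \ref{lem:m}. So $\Omega$ is positive definite, and so are its principal submatrices.

Suppose $0<m<1$. Then $m$ is rational but not an integer. Let $p$ be a prime that divides its denominator. By Lemma \ref{lem:m}, $p$ divides $b^2-1$. So in the localization $\Z_{(p)}$ the integer $b$ is a unit and $m^{-1}\in p\Z_{(p)}$. Since $\Omega\neq0$, Lemma \ref{lem:coef} gives $f_0\neq0$ and
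\[
\frac{f_i}{f_0}=\prod_{j=0}^{i-1}\frac{m^{-1}+b^j-1}{b^j}\qquad(1\leq i\leq D).
\]
Each factor lies in $\Z_{(p)}$, and the factor with $j=0$ is $m^{-1}$. Therefore $f_0^{-1}\Omega\equiv I\pmod p$. So every principal minor of $f_0^{-1}\Omega$ is congruent to $1$ modulo $p$, and hence is nonzero.
\end{proof}

\section{An action of $\boxtimes_q$ on the standard module of $\Gamma$}

We seek an algebra homomorphism $\vartheta:\boxtimes_q\to T$ such that
\begin{equation}\label{eq:main}
\begin{aligned}
A&=\eta I+u\,\Phi^{-1}\Psi\,\vartheta(x_{01})+v\,\Phi\Psi^{-1}\vartheta(x_{12}),\\
A^*&=\eta^*I+u^*\Phi^{-1}\Psi^{-1}\vartheta(x_{23})+v^*\Phi\Psi\,\vartheta(x_{30}).
\end{aligned}
\end{equation}
For $v=v^*=0$ these are the equations satisfied by the action in \cite[Theorem 11.1]{IT}. Put $P_j=E_0+\cdots+E_j$ and $P^*_j=E^*_0+\cdots+E^*_j$. Here are our main results.

\begin{theorem}\label{thm:main}
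Under Assumption \ref{ass} the following hold.
\begin{enumerate}
\item In Case R there exists a homomorphism $\vartheta:\boxtimes_q\to T$ that satisfies {\rm(\ref{eq:main})}.
\item In Case C such a homomorphism exists if and only if $\alpha\neq0$.
\item In Case H such a homomorphism exists if and only if $P_j\Omega^*P_j$ is injective on $P_jV$ for $0\leq j\leq D$. This condition holds if $b^{1-D}v^*/u^*>0$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:partial}
In Case C (resp.\ Case H) there always exist matrices $\vartheta(x_{ij})\in T$, one for each generator other than $x_{30}$ (resp.\ $x_{12}$), that satisfy {\rm(\ref{eq:main})} and every defining relation of $\boxtimes_q$ not involving the omitted generator.
\end{theorem}

\noindent
The omitted generator has coefficient zero in (\ref{eq:main}). We prove both theorems at the end of this section, after treating one irreducible $T$-module $W$ at a time. Put
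\[
u_W=uq^{D-d-2\tau},\quad v_W=vq^{2\tau+d-D},\quad u^*_W=u^*q^{D-d-2\rho},\quad v^*_W=v^*q^{2\rho+d-D}.
\]
Then $\theta_{\tau+i}=\eta+u_Wq^{d-2i}+v_Wq^{2i-d}$, and similarly for $\theta^*_{\rho+i}$. On $W$ the equations (\ref{eq:main}) read
\begin{equation}\label{eq:local}
\bar A=u_Wx_{01}+v_Wx_{12},\qquad\bar A^*=u^*_Wx_{23}+v^*_Wx_{30}.
\end{equation}

\begin{lemma}\label{lem:mixed}
Assume Case C. Then $W$ carries maps $Y_{ij}$, one for each generator other than $x_{30}$, that satisfy {\rm(\ref{eq:local})} and every defining relation not involving $x_{30}$. If $v=0$ then $W$ has a $\boxtimes_q$-module structure satisfying {\rm(\ref{eq:local})}. If $v\neq0$, then $W$ has such a structure if and only if $P^*_j\Omega P^*_j$ is injective on $P^*_jW$ for all $j$.
\end{lemma}
\begin{proof}
Put $F^1=H$, $F^2=G^*$, $F^3=H^*$. Then $\bar A^*=u^*_WY_{23}$, so $Y_{23}$ is near $F^1$. If $v=0$ put $F^0=G$. Then $\bar A=u_WY_{01}$, the four flags are mutually opposite, and Proposition \ref{prop:flags} applies.

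Suppose $v\neq0$, and put $F^0=\Omega F^2$. The scalars $\omega_{\tau+i}$ satisfy (\ref{eq:ratio}) for $u_W,v_W$. So by Lemma \ref{lem:twist}, $F^0$ is opposite $F^1$ and
\[
\bar A=u_WY_{01}+v_WY_{12}.
\]
The map $Y_{12}$ preserves $F^2$, and it is near $F^3$ by Lemma \ref{lem:near}. Since $\bar A$ is near $F^2,F^3$, so is $Y_{01}$. By (\ref{eq:C}) the matrix $C$ preserves $F^2$. So $\Omega^{-1}\bar A^*\Omega$ is near $F^2$ by Lemma \ref{lem:lus}, which means that $Y_{23}$ is near $F^0$. Also $W$ is irreducible under $Y_{01},Y_{12},Y_{23}$. Thus Proposition \ref{prop:flags} applies. It gives the first assertion, and it gives a $\boxtimes_q$-module structure provided that $\Omega G^*$ is opposite $H^*$. Now $G^*_i=P^*_{\rho+i}W$, and $H^*_{d-1-i}$ is the kernel of $P^*_{\rho+i}$ on $W$. So this proviso is the stated injectivity condition.

Conversely, suppose $W$ has a $\boxtimes_q$-module structure satisfying (\ref{eq:local}). This structure is irreducible, and $x_{23}$ has eigenvalues $q^{d-2i}$ $(0\leq i\leq d)$. By Lemmas \ref{lem:type} and \ref{lem:cyc} there are flags $F^i$ such that $x_{i,i+1}=Y_{i,i+1}$. From $x_{23}$ we see that $F^2=G^*$ and $F^3=H^*$. Lemma \ref{lem:twist} applies to $B=\bar A$ and shows that $x_{01}=Y(\Omega F^2,F^1)$. So $\Omega G^*=F^0$, which is opposite $F^3=H^*$.
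\end{proof}

\noindent
For Case R we need two known results. In the second one $K_i,e^\pm_i$ are the Chevalley generators of $\Uq$, as in \cite[Definition 4.1]{IT}.

\begin{lemma}\label{lem:leonard}{\rm\cite[proof of Lemma 6.8]{ITrac}}
Let $B,B^*$ be a Leonard pair with eigenvalue sequence $\lambda q^{2i-d}+\mu q^{d-2i}$ and dual eigenvalue sequence $\lambda^*q^{2i-d}+\mu^*q^{d-2i}$ $(0\leq i\leq d)$, where $\lambda\mu\lambda^*\mu^*\neq0$. Then the underlying space has a $\boxtimes_q$-module structure with $B=\lambda x_{01}+\mu x_{12}$ and $B^*=\lambda^*x_{23}+\mu^*x_{30}$. Here $q$ may be a root of unity.
\end{lemma}

\begin{lemma}\label{lem:aug}{\rm\cite[Sections 1.2, 1.4]{aug}}
Assume $q$ is not a root of unity, and let $s,t\in\C$ be nonzero. Let $B,B^*$ be a tridiagonal pair with eigenvalue sequence $stq^{2i-d}+(st)^{-1}q^{d-2i}$ and dual eigenvalue sequence $st^{-1}q^{2i-d}+s^{-1}tq^{d-2i}$ $(0\leq i\leq d)$. Then the underlying space is a $\Uq$-module on which $K_0K_1=1$, the element $K_0$ is diagonalizable with eigenvalues $q^{2i-d}$ $(0\leq i\leq d)$, and
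\begin{align*}
B&=(st)^{-1}(K_1+t\gamma e^-_1K_1)+st\,(K_0+t^{-1}\gamma e^+_0),\\
B^*&=st^{-1}(K_0+te^-_0K_0)+s^{-1}t\,(K_1+t^{-1}e^+_1),
\end{align*}
where $\gamma=-q^{-1}\kappa^2$.
\end{lemma}

\begin{lemma}\label{lem:racah}
In Case R, $W$ has a $\boxtimes_q$-module structure satisfying {\rm(\ref{eq:local})}.
\end{lemma}
\begin{proof}
We drop the subscript $W$ from $u_W,v_W,u^*_W,v^*_W$. If $W$ is thin, apply Lemma \ref{lem:leonard} with both eigenvalue sequences read backwards. So assume $W$ is not thin.

Suppose $q$ is not a root of unity. Choose $\nu,\nu^*,s,t$ such that $\nu^2=uv$, $\nu^{*2}=u^*v^*$, $st=v/\nu$ and $st^{-1}=u^*/\nu^*$. Apply Lemma \ref{lem:aug} to $\bar A/\nu$ and $\bar A^*/\nu^*$, with the dual eigenvalues read backwards. Put
\[
K=K_0,\quad r_0=t\gamma e^-_1K_1,\quad r_1=t^{-1}\gamma e^+_0,\quad l_0=te^-_0K_0,\quad l_1=t^{-1}e^+_1.
\]
The relations $[e^\pm_0,e^\mp_1]=0$ give the two equations on the left in (\ref{eq:rl}). The relations $[e^+_i,e^-_i]=(K_i-K_i^{-1})/\kappa$ give the two on the right. We have $\bar A=uY_0+vY_1$ and $\bar A^*=u^*Y_2+v^*Y_3$, so Corollary \ref{cor:loop} gives the result.

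Now suppose $q$ is a root of unity. The irreducible $T$-modules of a cycle are thin, so $D=3$ by Proposition \ref{prop:root}. Modules with $d\leq1$ or $d=D$ are thin, so $d=2$. Put $U_i=H^*_i\cap H_{2-i}$, and let $K$ act on $U_i$ as $q^{2i-2}$. The maps
\[
R=\bar A-uK^{-1}-vK,\qquad L=\bar A^*-u^*K-v^*K^{-1}
\]
send $U_i$ into $U_{i+1}$ and $U_{i-1}$, respectively. The spaces $U_0,U_2$ have dimension one; let $w$ span $U_0$. The span of $w,Rw,R^2w,LR^2w$ is invariant under $K,R,L$, so it equals $W$. Since $W$ is not thin, these four vectors form a basis. The action of $R,L$ on this basis is determined by the scalars $\zeta,\zeta',\zeta''$ in
\[
LRw=\zeta w,\qquad RLR^2w=\zeta'R^2w,\qquad L^2R^2w=\zeta''w.
\]
Put $\Theta_i=uq^{2-2i}+vq^{2i-2}$ and $\Theta^*_i=u^*q^{2i-2}+v^*q^{2-2i}$. Since $E_{\tau+2}A^*E_\tau=0$, we have $(\bar A-\Theta_0)(\bar A-\Theta_1)\bar A^*(\bar A-\Theta_1)(\bar A-\Theta_2)w=0$. Expanding this gives
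\begin{equation}\label{eq:zeta}
\begin{aligned}
\zeta'-\zeta&=(\Theta^*_0-\Theta^*_1)(\Theta_0-\Theta_1)-(\Theta^*_1-\Theta^*_2)(\Theta_1-\Theta_2)\\
&=\kappa^2(q^2-q^{-2})(uv^*-vu^*).
\end{aligned}
\end{equation}

We now build a model for $W$, using the tensor product construction of \cite{ITtd}. For nonzero $t\in\C$ let $N(t)$ have a basis $e_0,e_1$, with $K={\rm diag}(q^{-1},q)$ and
\[
r_0e_0=\kappa te_1,\qquad r_1e_0=-\kappa e_1,\qquad l_0e_1=\kappa e_0,\qquad l_1e_1=-\kappa t^{-1}e_0.
\]
The maps $r_0,r_1$ vanish on $e_1$, and $l_0,l_1$ vanish on $e_0$. Then (\ref{eq:rl}) holds on $N(t)$. It also holds on $N=N(t_1)\otimes N(t_2)$, if $K$ acts as $K\otimes K$ and
\begin{align*}
r_0&\mapsto r_0\otimes1+K^{-1}\otimes r_0,& r_1&\mapsto r_1\otimes1+K\otimes r_1,\\
l_0&\mapsto l_0\otimes1+K\otimes l_0,& l_1&\mapsto l_1\otimes1+K^{-1}\otimes l_1.
\end{align*}
On $N$ put $R=ur_0+vr_1$ and $L=u^*l_0+v^*l_1$. Put $\lambda_j=(ut_j-v)(u^*-v^*t_j^{-1})$. Direct calculation gives the following eigenvalues.
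\begin{center}
\begin{tabular}{c|c|c}
map & vector & eigenvalue\\ \hline
$LR$ & $e_0\otimes e_0$ & $\kappa^2\bigl(\lambda_1+\lambda_2+uv^*(1-q^2)+vu^*(1-q^{-2})\bigr)$\\
$RL$ & $e_1\otimes e_1$ & $\kappa^2\bigl(\lambda_1+\lambda_2+uv^*(1-q^{-2})+vu^*(1-q^2)\bigr)$\\
$L^2R^2$ & $e_0\otimes e_0$ & $\kappa^4(q+q^{-1})^2\lambda_1\lambda_2$
\end{tabular}
\end{center}
Since $uvu^*v^*\neq0$, each $\lambda_j$ can take any value. Choose $t_1,t_2$ so that the first and third eigenvalues are $\zeta$ and $\zeta''$. Then the second is $\zeta'$, by (\ref{eq:zeta}). So there is a linear map $W\to N$ that sends $w$ to $e_0\otimes e_0$ and commutes with $K,R,L$. It is injective since $W$ is irreducible, and hence bijective. Transport $r_0,r_1,l_0,l_1$ to $W$. Since $q^{2i}\neq1$ for $1\leq i\leq3$, Corollary \ref{cor:loop} gives the result.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:partial}]
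Recall that $T$ is the product of the algebras ${\rm End}(W)$. So $\vartheta$ exists if and only if every irreducible $T$-module has a $\boxtimes_q$-module structure satisfying (\ref{eq:local}). The matrices in Theorem \ref{thm:partial} can be assembled in the same way. Thus Theorem \ref{thm:main}(i) follows from Lemma \ref{lem:racah}, and Case C of Theorem \ref{thm:partial} follows from Lemma \ref{lem:mixed}.

Consider Theorem \ref{thm:main}(ii). If $\alpha=b-1$ then $v=0$, and $\vartheta$ exists by Lemma \ref{lem:mixed}. Otherwise, by that lemma, $\vartheta$ exists if and only if $P^*_j\Omega P^*_j$ is injective on $P^*_jV$ for all $j$. The restriction of this map to $P^*_jV$ is given by a principal submatrix of $\Omega$. By Theorem \ref{thm:minor} the condition holds if $\alpha\neq0$, and it fails at $j=0$ if $\alpha=0$.

The proofs of (\ref{eq:C}) and Lemmas \ref{lem:lus}, \ref{lem:mixed} use only the tridiagonal property and the form of the eigenvalues. They remain valid if we interchange the starred and unstarred objects and replace $x_{ij}$ by $x_{i+2,j+2}$. This gives Case H of Theorem \ref{thm:partial} and the criterion in Theorem \ref{thm:main}(iii). Finally $\omega^*_1=b^{1-D}v^*/u^*$. If this is positive then $\Omega^*$ is positive definite, and the criterion holds.
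\end{proof}

\section{The case $\alpha=0$}

Conjecture 13.9 of \cite{IT} allows arbitrary coefficients in $Z(T)$, and it does not require $\boxtimes_q$ to act by elements of $T$. We now show that for $\alpha=0$ this freedom does not help.

\begin{theorem}\label{thm:no}
Assume Case C with $\alpha=0$. Then there is no $\boxtimes_q$-module structure on $V$ such that $A$ is a $Z(T)$-linear combination of $1,x_{01},x_{12}$ and $A^*$ is a $Z(T)$-linear combination of $1,x_{23}$.
\end{theorem}
\begin{proof}
We have $c_2=b+1$, so $b\geq2$. By (\ref{eq:om1}), $\omega_1<0$. Suppose the structure exists, and let $W$ be the primary $T$-module. Replace each coefficient by the scalar by which it acts on $W$. This gives elements
\[
B=\zeta_0+\zeta_1x_{01}+\zeta_2x_{12},\qquad B^*=\zeta^*_0+\zeta^*_1x_{23}
\]
of $\boxtimes_q$; let $\mathcal B$ be the subalgebra they generate. The orthogonal projection $\pi$ onto $W$ commutes with $T$, so $\pi B=A\pi$ and $\pi B^*=A^*\pi$. Thus $W$ is an irreducible quotient of the $\mathcal B$-module $V$, on which $B,B^*$ act as $A,A^*$. (If the coefficients are written on the right, then $W$ is a submodule instead.) By the Jordan--H\"older theorem, $W$ is a subquotient of the $\mathcal B$-module $N$ for some irreducible $\boxtimes_q$-module $N$. After changing signs we may assume that $\varepsilon=1$ in Lemma \ref{lem:type}. Let $n$ be as in that lemma, and let $F^i$ be the flags on $N$ from Lemma \ref{lem:cyc}.

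Put $\Theta_j=\zeta_0+\zeta_1q^{n-2j}+\zeta_2q^{2j-n}$. Then $(B-\Theta_j)F^1_{n-j}\subseteq F^1_{n-j-1}$, and $B^*$ is near $F^1$. The filtration of $W$ induced by $F^1$ has the same two properties. Each of its terms is a sum of some of the one-dimensional spaces $E_iW$. Let $j(i)$ be the largest $j$ such that the term induced by $F^1_{n-j}$ contains $E_iW$. Then $\theta_i=\Theta_{j(i)}$, so the $j(i)$ are distinct. Since $E_{i+1}A^*E_i$ and $E_iA^*E_{i+1}$ are nonzero on $W$, we have $|j(i+1)-j(i)|\leq1$. Hence $j(i)=j_0+\delta i$ with $\delta=\pm1$. Comparing the coefficients of $b^i$ and $b^{-i}$ in $\theta_i=\Theta_{j(i)}$, we find that $\zeta_1\zeta_2\neq0$ and
\begin{equation}\label{eq:z21}
\zeta_2/\zeta_1=(b^{-1}\omega_1)^\delta\,b^{n-2j_0}.
\end{equation}
This is negative, so $\Theta_0,\ldots,\Theta_n$ are distinct.

Apply Lemma \ref{lem:twist} to $B-\zeta_0$ on $N$. We obtain a polynomial $\Omega_N$ in $B$ such that $x_{01}=Y(\Omega_NF^2,F^1)$, so $\Omega_NF^2=F^0$. By (\ref{eq:ratio}) and (\ref{eq:z21}), for either value of $\delta$ the eigenvalues of $\Omega_N$ on $E_{i+1}W$ and $E_iW$ have ratio $\omega_1b^{2i}$. So $\Omega_N$ acts on $W$ as a scalar multiple of $\Omega$.

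Repeating the filtration argument with $B^*$ and $F^3$ gives $\theta^*_i=\zeta^*_0+\zeta^*_1q^{n-2(j_1\pm i)}$ for some $j_1$ with $0\leq j_1\leq n$. Since $v^*=0$ the sign is $+$, and $\zeta^*_1\neq0$. Let $Q$ be the projection of $N$ onto $F^2_{j_1}$ along $F^3_{n-1-j_1}$. Then $Q$ is a polynomial in $B^*$, and it acts on $W$ as $E^*_0$. Since $\Omega_NF^2=F^0$ is opposite $F^3$, the map $Q\Omega_NQ+1-Q$ is invertible on $N$. It comes from $\mathcal B$, so it is invertible on $W$. But $E^*_0\Omega E^*_0=0$ by Theorem \ref{thm:minor}, so on $W$ this map annihilates $\hat x$. This is a contradiction.
\end{proof}

\begin{example}\rm
Let $r$ be an odd prime power and let $D\geq4$. The Hemmeter graph has classical parameters $(D,r,0,1)$, and it is not a dual polar graph \cite[Section 9.4]{BCN}. By Theorem \ref{thm:no} it is a counterexample to \cite[Conjecture 13.9]{IT}. For even prime powers $r$, the graphs $\widetilde D_D(r)$ of \cite{QXGK} are further counterexamples.
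\end{example}

\section{How $\boxtimes_q$ is related to $T$}

\begin{corollary}
Assume that $\Gamma$ has $q$-Racah type, or has classical parameters with $b\neq1$ and $\alpha\neq0$. Let $\vartheta$ be as in Theorem \ref{thm:main}. Then $T$ is generated by $\vartheta(\boxtimes_q),\Phi,\Psi$, and every irreducible $T$-module is an irreducible $\boxtimes_q$-module. Moreover $\vartheta$ yields four homomorphisms $\Uq\to T$.
\end{corollary}
\begin{proof}
The first two assertions follow from (\ref{eq:main}), since $A,A^*$ generate $T$. For the last, compose $\vartheta$ with the homomorphisms in \cite[Proposition 4.3]{IT}.
\end{proof}

\begin{example}\rm
The corollary applies, for every base vertex, to the Grassmann graphs, the twisted Grassmann graphs, the half dual polar graphs, the Ustimenko graphs, and the triality graphs. None of these satisfies the hypotheses of \cite{IT} or \cite{ITrac}. It also applies to the unitary dual polar graphs ${}^2A_{2D-1}(r)$ with their second set of classical parameters, for which $b=-r$.
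\end{example}

\section{Directions for further research}

\begin{problem}\rm
Decide whether there is a distance-regular graph in Case H with $b^{1-D}v^*/u^*<0$. If so, decide whether it meets the condition in Theorem \ref{thm:main}(iii). The argument of Theorem \ref{thm:minor} does not carry over, because the Krein parameters need not be integers.
\end{problem}

\begin{problem}\rm
Find a combinatorial interpretation of the flag $\Omega G^*$ for the Grassmann graphs and the twisted Grassmann graphs.
\end{problem}

\begin{problem}\rm
For $q$ a root of unity, our proof of Lemma \ref{lem:racah} uses Proposition \ref{prop:root}, which is a fact about graphs. Extend the lemma to every tridiagonal pair of $q$-Racah type.
\end{problem}

\end{document}
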